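\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\cat}{\operatorname{cat}}

\begin{document}

\title{On the Waring rank of a form and of its square:\\
Sums of powers are not closed under roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a homogeneous polynomial such that
$$G^2=c_1\ell_1^D+\cdots+c_s\ell_s^D$$
for some linear forms $\ell_i$. We show that $s^{\Omega(\sqrt{\log s})}$ powers of linear forms may be needed to write $G$ itself, even when its degree is at most $s$. The examples are explicit and have rational coefficients, and the exponent $2$ can be replaced by any fixed $k\geq 2$. Depth-three powering circuits are therefore not closed under the extraction of roots in characteristic zero. The lower bound also holds for border rank and, after a linear substitution, for read-once oblivious branching programs in every order of the variables.

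We leave open whether a quasi-polynomial number of powers is always enough.
\end{abstract}

\section{Introduction}

A polynomial can have more monomials than its square. R\'enyi~\cite{Ren47} gave an example in 1947, and Erd\H{o}s~\cite{Erd49} showed that the saving can be a power of the number of terms. Let $Q(T)$ be the least number of terms in the square of a complex polynomial with $T\geq 2$ terms. Schinzel and Zannier~\cite{SZ09} proved the first of the inequalities
\begin{align}\label{renyi}
2+\frac{\log(T-1)}{\log 8}\leq Q(T)\leq C\,T^{0.811},
\end{align}
and Verdenius~\cite{Ver49} proved the second. Higher powers are treated in~\cite{CD91}.

The same question can be asked for any measure of the size of a polynomial. It is the simplest instance of the problem of closure under factoring. For strong models of computation in characteristic zero, the factors of a polynomial of small size and degree again have small size. This is due to Kaltofen~\cite{Kal89} for circuits, to Sinhababu and Thierauf~\cite{ST21} for branching programs, and to Bhattacharjee et al.~\cite{Bha26} for formulas and constant-depth circuits.

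Weak models behave differently. Von zur Gathen and Kaltofen~\cite{GK85} pointed out that
\begin{align}\label{gk}
\prod_{i=1}^n(x_i^d-1)
\end{align}
has $2^n$ terms and a factor with $d^n$ terms. Bhargava, Hu and Shaaban~\cite{BHS26} recently found an $s$-sparse polynomial of individual degree $d$ with a factor of sparsity $s^{\Omega(d^{1/3}/\log d)}$. Read-once oblivious branching programs are not closed under factoring either~\cite{And26,HM26}. A factor, however, is much less constrained than a root. In~(\ref{gk}) the cancellations come from a cofactor chosen for the purpose, whereas in $G^2$ the polynomial has to cancel against itself. The Frobenius map does this in positive characteristic~\cite{Vol15}, but the gap between $T$ and the upper bound in~(\ref{renyi}) is only polynomial.

Here we study the question for sums of powers of linear forms. The \emph{Waring rank} $\WR(F)$ of a form $F$ of degree $D$ is the least $s$ such that
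\begin{align}\label{waring}
F=c_1\ell_1^D+\cdots+c_s\ell_s^D,
\end{align}
where $c_i\in\cc$ and the $\ell_i$ are linear forms. In algebraic complexity such sums are called diagonal, or depth-three powering, circuits~\cite{Sax08}. Allowing affine forms and unequal exponents does not lower $s$, as one sees by taking the component of degree $D$. For fixed $k$, it is easy to bound $\WR(G^k)$ by a polynomial in $\WR(G)$ and $\deg G$. The problem is whether, conversely, $\WR(G)$ is polynomially bounded in $\WR(G^k)$ and $\deg G$.

We answer this in the negative for every $k\geq 2$. There are forms $G$ of degree at most $s$, in $O(\sqrt{\log s})$ variables, for which
\begin{align*}
\WR(G^k)\leq s\qquad\text{and}\qquad\WR(G)\geq s^{\Omega(\sqrt{\log s})}.
\end{align*}
We know of no earlier superpolynomial gap between the Waring rank of a form and that of one of its powers. Sparse examples do not carry over to this setting: the homogenization of~(\ref{gk}), for instance, already has large Waring rank.

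We prove no matching upper bound. Our gap is quasi-polynomial, and it may or may not be the largest possible. The construction also needs a fairly large degree, although $s^{o(1)}$ is enough for a superpolynomial gap.

\subsection*{Overview of the proof}

Our lower bound comes from the partial derivatives of $G$. For a form $F$, let $\cat(F)$ be the maximum, over all $e$, of the dimension of the space spanned by the derivatives of $F$ of order $e$. The following bound goes back to Sylvester; see~\cite{IK99,NW97}.

\begin{theorem}\label{sylvester}
If $F$ is a limit of forms of the same degree and of Waring rank at most $s$, then $\cat(F)\leq s$. In particular, $\WR(F)\geq\cat(F)$.
\end{theorem}

Indeed, the derivatives of order $e$ of~(\ref{waring}) lie in the span of the $\ell_i^{D-e}$, and the rank of a matrix cannot increase in a limit.

It helps to look first at an analogue of~(\ref{gk}). The alternating sum
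\begin{align*}
\sum_{u\in\{0,1\}^n}(-1)^{n-u_1-\cdots-u_n}(x_0+u_1x_1+\cdots+u_nx_n)^N
\end{align*}
has rank at most $2^n$ and is divisible by $x_1\cdots x_n$. The quotient is proportional to the integral of $(x_0+u_1x_1+\cdots+u_nx_n)^{N-n}$ over the unit cube, and it has about $(N/2n)^n$ independent derivatives. Division by a single variable, on the other hand, costs only a factor polynomial in $N$. What makes the rank large is division by many variables at once.

We therefore take $G=\Theta P$. Here $\Theta$ is a short sum of $N$-th powers which is divisible by a high power of $x_1\cdots x_n$ (Section~\ref{quotient}). The second factor $P$ is a Laurent polynomial with two properties. One monomial of $P$ has a pole at each of $x_1,\ldots,x_n$, but no monomial of $P^k$ has more than one pole.

We build $P$ from truncations of the series $(1+t)^{1/k}$, whose $k$-th powers have a long gap (Section~\ref{roots}). Products of truncated roots are the classical source of sparse squares~\cite{Ren47,Erd49,Ver49}. In our product the factors are coupled. The $j$-th factor creates poles at $x_j$, and its terms beyond the gap remove the poles created by all the earlier factors. The construction and the two estimates are in Section~\ref{main}.

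\section{Technical Tools}

This section contains three elementary ingredients. They do not depend on the construction of Section~\ref{main}, which may be read first.

\subsection{Finite differences of a power}

For an integer $X\geq0$ and a polynomial $f(u)$, put
$$\Delta^Xf=\sum_{v=0}^X(-1)^{X-v}\binom Xv f(v).$$
This is $0$ when $\deg f<X$, and it is $X!$ when $f=u^X$. If $f$ depends on several variables $u_1,u_2,\ldots$, we write $\Delta_j^X$ for the same operation in $u_j$. The next lemma is a standard form of polarization (compare~\cite{Fis94}).

\begin{lemma}\label{box}
Let $\Phi$ be a form in $r$ variables whose degree in the $i$-th variable is at most $D_i$. Let $y_1,\ldots,y_r$ be linear forms, not necessarily independent. Then
$$\WR\bigl(\Phi(y_1,\ldots,y_r)\bigr)\leq\prod_{i=1}^r(D_i+1).$$
\end{lemma}

\begin{proof}
Let $D=\deg\Phi$ and let $\alpha$ be the exponent vector of a monomial of $\Phi$. If $\beta\neq\alpha$ is another exponent vector of total degree $D$, then $\beta_i<\alpha_i$ for some $i$. Hence $\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}$ annihilates $u^\beta$, and
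$$\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}(u_1y_1+\cdots+u_ry_r)^D=D!\,y_1^{\alpha_1}\cdots y_r^{\alpha_r}.$$
So $\Phi(y_1,\ldots,y_r)$ lies in the span of the powers $(u_1y_1+\cdots+u_ry_r)^D$ with $u_i\in\{0,\ldots,D_i\}$ for all $i$.
\end{proof}

\subsection{The powers of a truncated root}\label{roots}

Fix $k\geq2$. For $m\geq1$, define
$$p_m(t)=\sum_{i=0}^m\binom{1/k}{i}t^i.$$

\begin{lemma}\label{gap}
The $m+1$ coefficients of $p_m$ are nonzero. The exponents that occur in $p_m^k$ belong to $\{0,1\}\cup\{m+1,\ldots,km\}$.
\end{lemma}

\begin{proof}
The first claim holds because $1/k$ is not an integer. As formal series, $p_m\equiv(1+t)^{1/k}$ modulo $t^{m+1}$. Thus $p_m^k\equiv1+t$ modulo $t^{m+1}$, and $p_m^k$ has degree $km$.
\end{proof}

\subsection{The derivatives of a quotient}\label{quotient}

We use the classical representation of a finite difference as an integral. For $X\geq1$, let $\varphi$ be the step function on $[0,X]$ with
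$$\varphi(u)=(-1)^{X-1-v}\binom{X-1}{v}\qquad\text{for }v<u<v+1,\quad v=0,\ldots,X-1.$$
Since $\Delta^Xf=\Delta^{X-1}\bigl(f(u+1)-f(u)\bigr)$, we have
\begin{align}\label{peano}
\Delta^Xf=\int_0^X\varphi(u)f'(u)\,du.
\end{align}
The weight $\varphi$ is not positive, but it has few sign changes. This keeps its moment matrices close to full rank.

\begin{lemma}\label{hankel}
For $M\geq X-1$, the matrix
$$A=\left(\int_0^X u^{a+b}\varphi(u)\,du\right)_{0\leq a,b\leq M}$$
has rank at least $M-X+2$.
\end{lemma}

\begin{proof}
The matrix $A$ represents the bilinear form $B(f,g)=\int_0^X fg\varphi$ on real polynomials of degree at most $M$. Let $q(u)=\prod_{v=1}^{X-1}(u-v)$. On $(v,v+1)$ the sign of $q$ is $(-1)^{X-1-v}$, so $q\varphi>0$ almost everywhere on $[0,X]$.

If $f\neq0$ has degree at most $M-X+1$, then $qf$ has degree at most $M$ and $B(f,qf)>0$. The kernel of $B$ therefore meets a subspace of dimension $M-X+2$ only in $0$.
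\end{proof}

For positive integers $n$, $X$ and $N$, define
\begin{align}\label{theta}
\Theta=\Delta_1^X\cdots\Delta_n^X\,(x_0+u_1x_1+\cdots+u_nx_n)^N.
\end{align}
This is a linear combination of $(X+1)^n$ powers of linear forms in $x_0,\ldots,x_n$.

\begin{lemma}\label{numerator}
The form $\Theta$ is divisible by $(x_1\cdots x_n)^X$. If $N\geq8nX$, the form $H=\Theta/(x_1\cdots x_n)$ satisfies
$$\cat(H)\geq\left(\frac N{4n}\right)^n.$$
\end{lemma}

\begin{proof}
In the expansion of the power in~(\ref{theta}), the terms of degree $b$ in $x_j$ have degree $b$ in $u_j$. They are annihilated by $\Delta_j^X$ when $b<X$. This proves the first claim.

Applying~(\ref{peano}) in each of $u_1,\ldots,u_n$ gives
$$H=\frac{N!}{(N-n)!}\int_{[0,X]^n}(x_0+u_1x_1+\cdots+u_nx_n)^{N-n}\prod_{j=1}^n\varphi(u_j)\,du.$$
Let $M=\lfloor(N-n)/(2n)\rfloor$, and write $\partial_j=\partial/\partial x_j$. For $\alpha,\beta\in\{0,\ldots,M\}^n$, consider the operators
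\begin{align*}
D_\alpha&=\partial_0^{\,nM-|\alpha|}\,\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n},\\
E_\beta&=\partial_0^{\,N-n-nM-|\beta|}\,\partial_1^{\beta_1}\cdots\partial_n^{\beta_n},
\end{align*}
where $|\alpha|$ is the sum of the entries of $\alpha$. The exponents of $\partial_0$ are nonnegative because $2nM\leq N-n$.

The product $E_\beta D_\alpha$ has order $N-n=\deg H$, and
$$E_\beta D_\alpha H=N!\prod_{j=1}^n\int_0^X u^{\alpha_j+\beta_j}\varphi(u)\,du.$$
Up to the factor $N!$, these numbers are the entries of the $n$-th Kronecker power of the matrix $A$ of Lemma~\ref{hankel}. The derivatives $D_\alpha H$, which all have order $nM$, thus span a space of dimension at least $(\operatorname{rank}A)^n$. Finally, $M>N/(2n)-3/2$ and $X\leq N/(8n)$. Hence $M-X+2\geq N/(4n)$, and Lemma~\ref{hankel} gives the result.
\end{proof}

\section{A form of large rank with a power of small rank}\label{main}

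We can now state the main result with explicit parameters.

\begin{theorem}\label{mainthm}
Let $k\geq2$ and $2\leq\lambda\leq n$ be integers, and put $s=(2k)^{7kn^2}$. There is a form $G$ with rational coefficients, in $2n+2$ variables and of degree at most $2(2k)^{\lambda n}$, such that
$$\WR(G^k)\leq s\qquad\text{and}\qquad\WR(G)\geq\cat(G)\geq s^{(\lambda-1)/(7k)}.$$
\end{theorem}

For fixed $k$ we have $n=\Theta(\sqrt{\log s})$. The choice $\lambda=n$ gives the bound $s^{\Omega(\sqrt{\log s})}$ of the introduction. Any $\lambda$ that tends to infinity with $\lambda=o(n)$ gives a superpolynomial gap in degree $s^{o(1)}$. By Theorem~\ref{sylvester}, the lower bound also applies to the border rank of $G$.

The theorem follows from a statement in which the degree is a free parameter.

\begin{proposition}\label{mainprop}
Let $k\geq2$, $n\geq1$ and $N\geq(2k)^{2n}$ be integers. There is a form $G$ with rational coefficients, in $2n+2$ variables and of degree between $N$ and $2N$, such that
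$$\WR(G^k)\leq(2k)^{5kn^2}(kN+1)^{k+1}\qquad\text{and}\qquad\cat(G)\geq\left(\frac N{4n}\right)^n.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainthm} from Proposition~\ref{mainprop}]
Take $N=(2k)^{\lambda n}$. Then $kN+1\leq(2k)^{n^2+1}$, and $(k+1)(n^2+1)\leq2kn^2$ because $k,n\geq2$. This gives $\WR(G^k)\leq(2k)^{7kn^2}=s$. Since $4n\leq(2k)^n$, we also have
$$\cat(G)\geq(2k)^{(\lambda-1)n^2}=s^{(\lambda-1)/(7k)}.$$
The inequality $\WR(G)\geq\cat(G)$ is Theorem~\ref{sylvester}.
\end{proof}

The root remains hard in a stronger model. A \emph{read-once oblivious algebraic branching program} of width $W$ writes a polynomial in $y_1,\ldots,y_r$ as an entry of a product $M_1(y_{\pi(1)})\cdots M_r(y_{\pi(r)})$. Here $\pi$ is a permutation and the $M_i$ are $W\times W$ matrices of univariate polynomials. The proof below uses Nisan's rank bound~\cite{Nis91}, together with a code that handles all orders at once, in the spirit of~\cite{HM26}.

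\begin{corollary}\label{roabp}
Keep the parameters of Theorem~\ref{mainthm}, and let $r\geq4n+4$. There is a form $\widetilde G$ in $r$ variables, of the same degree as $G$, with $\WR(\widetilde G^k)\leq s$, such that every read-once oblivious branching program for $\widetilde G$ has width at least $s^{(\lambda-1)/(7k)}$.
\end{corollary}

\begin{proof}
Let $L$ be the $(2n+2)\times r$ matrix with entries $b^a$, for $0\leq a\leq2n+1$ and $1\leq b\leq r$. Any $2n+2$ of its columns are independent. Put $\widetilde G(y)=G(Ly)$. A linear substitution does not increase Waring rank, so $\WR(\widetilde G^k)\leq s$.

Take a program of width $W$ for $\widetilde G$ and cut it after $2n+2$ variables. This splits $y$ into two groups $y'$ and $y''$, and gives
$$G(L'y'+L''y'')=\sum_{i=1}^W A_i(y')B_i(y''),$$
where $L'$ and $L''$ are the corresponding blocks of $L$. Both blocks are surjective. Composing with right inverses, we get an identity
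$$G(\xi+\eta)=\sum_{i=1}^W\widehat A_i(\xi)\widehat B_i(\eta).$$
Differentiating in $\xi$ and then setting $\xi=0$ shows that every partial derivative of $G$ lies in the span of the $\widehat B_i$. Hence $W\geq\cat(G)$.
\end{proof}

\begin{remark}
With $r=s$ and $\lambda=n$, the power $\widetilde G^k$ has degree and Waring rank polynomial in its number $r$ of variables, while $\widetilde G$ needs width $r^{\Omega(\sqrt{\log r})}$. The gap is also visible in a fixed number of variables. For fixed $n$ and $k$, Proposition~\ref{mainprop} gives forms of arbitrarily large degree $d$ with $\WR(G^k)=O(d^{k+1})$ and $\WR(G)=\Omega(d^n)$.
\end{remark}

We turn to the proof of Proposition~\ref{mainprop}. The variables are $x_0,x_1,\ldots,x_n$, $z_1,\ldots,z_n$ and $w$. The $z_j$ will allow us to isolate one term of $P$, and $w$ serves only to make $P$ homogeneous. Set
$$m_j=2^nk^{j-1}\quad(1\leq j\leq n),\qquad X=m_n,\qquad Y=3knX.$$
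Then $m_1+\cdots+m_n\leq2X$ and $kX=(2k)^n$. Using $4n\leq(2k)^n$, we obtain
\begin{align}\label{sizes}
8nX\leq4knX\leq(2k)^{2n}\leq N\qquad\text{and}\qquad Y+1\leq(2k)^{2n}\leq N.
\end{align}

Consider the Laurent monomials of degree zero
$$t_j=\frac{z_j\,x_1\cdots x_{j-1}}{x_j\,w^{j-1}}\qquad(1\leq j\leq n),$$
and define
\begin{align}\label{defP}
P=\prod_{j=1}^n x_j\,w^{(j-1)m_j}\,p_{m_j}(t_j).
\end{align}
This is a homogeneous Laurent polynomial with rational coefficients. Its degree is $\delta=n+\sum_j(j-1)m_j\leq2nX$. We say that a Laurent monomial has a \emph{pole} at a variable if its exponent in that variable is negative.

\begin{lemma}\label{poles}
The Laurent polynomial $P$ has the following properties.
\begin{itemize}
\item[(i)] Its monomials have poles only at $x_1,\ldots,x_n$, and all their exponents are greater than $-X$.
\item[(ii)] For $\nu^*=(2^n,2^{n-1},\ldots,2)$, the coefficient of $z^{\nu^*}$ in $P$ is $c\,w^e/(x_1\cdots x_n)$, where $c\neq0$ and $e\geq0$.
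\item[(iii)] Every monomial of $P^k$ has at most one pole, and all its exponents are at most $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\nu=(\nu_1,\ldots,\nu_n)$, the exponent of $x_i$ in $t_1^{\nu_1}\cdots t_n^{\nu_n}$ is
$$a_i(\nu)=-\nu_i+\sum_{j>i}\nu_j.$$
By Lemma~\ref{gap}, the monomials of $P$ are exactly
$$z^\nu\,w^{\sum_j(j-1)(m_j-\nu_j)}\prod_{i=1}^n x_i^{1+a_i(\nu)}\qquad(0\leq\nu_j\leq m_j).$$
The exponent of $x_i$ is at least $1-m_i>-X$, and the exponents of $w$ and of the $z_j$ are nonnegative. This proves~(i).

We have $\nu_j^*=2^{n+1-j}\leq m_j$ and $\sum_{j>i}\nu_j^*=\nu_i^*-2$. Thus $1+a_i(\nu^*)=-1$ for all $i$, which proves~(ii).

Now raise~(\ref{defP}) to the $k$-th power, factor by factor. By Lemma~\ref{gap}, every monomial of $P^k$ is of the form
$$z^\nu\,w^{\sum_j(j-1)(km_j-\nu_j)}\prod_{i=1}^n x_i^{k+a_i(\nu)},\qquad\nu_j\in\{0,1\}\cup\{m_j+1,\ldots,km_j\}.$$
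Suppose that it has a pole at $x_i$, that is,
\begin{align}\label{polecond}
\nu_i>k+\sum_{j>i}\nu_j.
\end{align}
Then $\nu_i>1$, and therefore $\nu_i>m_i$. If some $j>i$ also had $\nu_j>m_j$, we would get
$$\nu_j>m_j\geq km_i\geq\nu_i,$$
which contradicts~(\ref{polecond}). So $i$ is the largest index with $\nu_i>m_i$, and the pole is unique.

The exponents of $z_j$, $x_i$ and $w$ are at most $kX$, $k+2kX$ and $2k(n-1)X$ respectively. Each of these is at most $Y$.
\end{proof}

Let $\Theta$ be given by~(\ref{theta}) with the present values of $n$, $X$ and $N$, and put
$$G=\Theta P.$$
By Lemma~\ref{numerator} and Lemma~\ref{poles}(i), $G$ is a polynomial. It is homogeneous of degree $N+\delta$, which is at most $2N$ by~(\ref{sizes}).

\begin{lemma}\label{lower}
We have $\cat(G)\geq(N/4n)^n$.
\end{lemma}

\begin{proof}
The form $\Theta$ involves neither $w$ nor the $z_j$. By Lemma~\ref{poles}(ii), the coefficient of $z^{\nu^*}$ in $G$ is $c\,w^eH$, with $H$ as in Lemma~\ref{numerator}. Let $\mathcal D=\partial_z^{\nu^*}\partial_w^e$. There is a constant $c'\neq0$ such that
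$$(\partial_x^\alpha\mathcal DG)\big|_{z=0}=c'\,\partial_x^\alpha H$$
for every derivative $\partial_x^\alpha$ in $x_0,\ldots,x_n$. Consequently, for every $h$, the derivatives of $H$ of order $h$ are linear images of derivatives of $G$ of order $h+|\nu^*|+e$. It follows that $\cat(G)\geq\cat(H)$. Lemma~\ref{numerator} applies because of~(\ref{sizes}).
\end{proof}

\begin{lemma}\label{upper}
We have $\WR(G^k)\leq(2k)^{5kn^2}(kN+1)^{k+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{poles}(iii) we can write
$$P^k=P_0+P_1+\cdots+P_n,$$
where $P_0$ is a polynomial and, for $i\geq1$, each monomial of $P_i$ has a pole at $x_i$ and nowhere else. The form $\Theta^k$ is a linear combination of at most $(X+1)^{kn}$ products
$$\Pi=\ell_1^N\cdots\ell_k^N,$$
where the $\ell_h$ are linear forms in $x_0,\ldots,x_n$.

For a Laurent polynomial $F$, let $[F]$ be the sum of its terms without poles. The map $F\mapsto[F]$ is linear, and $[G^k]=G^k$. Hence $G^k=[\Theta^kP^k]$ is a linear combination of at most $(n+1)(X+1)^{kn}$ forms $[\Pi P_i]$. We claim that each of them satisfies
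\begin{align}\label{piece}
\WR([\Pi P_i])\leq(kN+1)^{k+1}(Y+1)^{2n}.
\end{align}
There are two cases.
\begin{itemize}
\item[(i)] If $i=0$, then $[\Pi P_0]=\Pi P_0$ is a form in $\ell_1,\ldots,\ell_k$, in the $x_j$ and $z_j$ with $1\leq j\leq n$, and in $w$. It has degree $N$ in each $\ell_h$, and degree at most $Y$ in each of the other $2n+1$ arguments. Since $Y\leq N$, Lemma~\ref{box} gives~(\ref{piece}).

\item[(ii)] If $i\geq1$, write $\ell_h=\ell_h'+b_hx_i$, where $\ell_h'$ does not involve $x_i$. Expand $\Pi P_i$ as a Laurent polynomial in $x_i$. Its coefficients are polynomials in
$$\ell_1',\ldots,\ell_k',\qquad x_j\ \ (1\leq j\leq n,\ j\neq i),\qquad z_1,\ldots,z_n,\qquad w.$$
None of these arguments involves $x_i$. Passing to $[\Pi P_i]$ therefore only deletes the negative powers of $x_i$. What remains is a form in $x_i$ and the listed arguments. Its degree is at most $kN$ in $x_i$, at most $N$ in each $\ell_h'$, and at most $Y$ in each of the other $2n$ arguments. Lemma~\ref{box} again gives~(\ref{piece}).
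\end{itemize}

Both $n+1$ and $X+1$ are at most $Y+1$, and $Y+1\leq(2k)^{2n}$ by~(\ref{sizes}). Therefore
\begin{align*}
\WR(G^k)&\leq(n+1)(X+1)^{kn}(Y+1)^{2n}(kN+1)^{k+1}\\
&\leq(2k)^{2n((k+2)n+1)}(kN+1)^{k+1}\\
&\leq(2k)^{5kn^2}(kN+1)^{k+1}.
\end{align*}
The last step uses $2n((k+2)n+1)\leq2(k+3)n^2\leq5kn^2$, which holds for $k\geq2$.
\end{proof}

Lemmas~\ref{lower} and~\ref{upper} together prove Proposition~\ref{mainprop}, and with it Theorem~\ref{mainthm}.

\end{document}
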